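\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bX}{{\bf X}}

\begin{document}

\title[And\^o dilations via an energy inequality]
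{And\^o dilations on noncommutative varieties via an energy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu proved that a row contraction intertwining two elements of a noncommutative variety is lifted by the transfer function of every unitary extension of a certain isometry, and he deduced an And\^o type inequality on noncommutative varieties. We give a short, self-contained proof of these results. One telescoping sum shows that the map sending the input and the initial state of a linear system to its output is a contraction, and the lifting identity is the case of equality in this estimate. The argument works for all contractive extensions. It also yields the sharpened And\^o inequality for commuting matrices and a universal model for the bi-ball which consists of two row isometries.
\end{abstract}

\maketitle

\section*{Introduction}

The inequality of von Neumann \cite{vN} bounds a polynomial in a Hilbert space contraction by its supremum on the unit disk $\DD$. And\^o \cite{An} obtained the two-variable version
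$$
\|p(T_1,T_2)\|\leq \sup_{\DD^2}|p|
$$
for commuting contractions, a result closely tied to the commutant lifting theorem of Sarason \cite{Sa} and Sz.-Nagy--Foia\c s \cite{SzF}. For matrices without unimodular eigenvalues, Agler and McCarthy \cite{AM} replaced the bidisk by a distinguished variety. Das and Sarkar \cite{DS} extended this to pure contractions with finite defects by means of an explicit dilation.

Popescu \cite{Po-Ando} carried the explicit dilation over to row contractions in noncommutative varieties. His central result, Theorems 1.5 and 1.6 of \cite{Po-Ando}, concerns a row contraction $\bX=(X_1,\ldots,X_m)$ which intertwines a row contraction $\bT'$ with a pure row contraction $\bT$. These data determine an isometry between defect spaces. The result says that the transfer function $(\varphi_1,\ldots,\varphi_m)$ associated with \emph{any} unitary extension of this isometry is contractive and satisfies
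$$
K_{\bT'}X_j^*=\varphi_j^*K_{\bT},\qquad j=1,\ldots,m,
$$
where $K_\bT$ and $K_{\bT'}$ are the Poisson kernels, and that the same holds within each variety. His And\^o type inequalities follow from this identity. The purpose of the present paper is to give a simpler proof of the identity and of these inequalities.

The proofs in \cite{DS} and \cite{Po-Ando}, like the one for regular domains in \cite{Po-dom}, have three parts. Contractivity of the transfer function is derived from an algebraic identity. The equations of the unitary extension are then iterated to produce an infinite series, whose remainder is estimated. Finally, this series is matched with the Fourier coefficients of $\varphi_j^*K_\bT$. Our observation is that the last two parts can be dropped. Regard the extension as a linear system, and let $\Omega$ send an input and an initial state to the resulting output. A telescoping sum gives $\|\Omega\|\leq1$. The definition of the extension says that $\Omega$ maps
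$$
v=\bigl((K_{\bT'}X_j^*h)_{j=1}^m,\ \Delta_\bX h\bigr)
\quad\text{to}\quad K_\bT h,
$$
where $\Delta_\bX$ is the defect operator of $\bX$. Since $\|v\|\leq\|h\|=\|K_\bT h\|$, we must have $\Omega^*K_\bT h=v$. The first component of this equation is the desired identity.

The ingredients are not new. The isometry is the one used in \cite{AM}, \cite{DS}, and \cite{Po-Ando}. The principle that its extensions produce liftings belongs to the coupling method of Adamjan--Arov--Kre\u{\i}n and Arocena (see \cite{BK}) and to the abstract interpolation problem of Katsnelson, Kheifets, and Yuditskii \cite{KKY}; a free version was developed by Ball and Bolotnikov \cite{BB1}. Linear systems over the free semigroup and their energy inequality are standard (see \cite{BV}, \cite{BBF}, \cite{BB2}). What we add is the derivation of the lifting identity from the case of equality, which we have not found in the literature. No lifting, dilation, or realization theorem is used in our proofs.

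Section 1 contains the dilation theorems, \cite[Theorems 1.5 and 1.6]{Po-Ando}, with contractive extensions in place of unitary ones. In Section 2, we deduce the And\^o type inequalities \cite[Theorems 2.1--2.3]{Po-Ando} and construct the universal model of \cite[Theorem 2.5]{Po-Ando}. Our model is isometric, which answers the question posed after that theorem. Section 3 treats two commuting contractions and recovers \cite[Theorems 3.1, 3.3, and 3.14]{Po-Ando}. The tuples ${\bf T}_1,{\bf T}_1',{\bf T}_2$ and the integers $n_1,n_2$ of \cite{Po-Ando} are denoted here by $\bT,\bT',\bX$ and $n,m$.

\section{Intertwining dilations on noncommutative varieties}

In this section, we prove the energy inequality and derive the dilation theorem from it, first on the full Fock space and then on varieties.

Let $\FF_n^+$ be the set of words in the letters $g_1,\ldots,g_n$, with empty word $g_0$ and length function $|\cdot|$. For $\alpha=g_{i_1}\cdots g_{i_k}$ we write $T_\alpha:=T_{i_1}\cdots T_{i_k}$, and $T_{g_0}:=I$. The full Fock space $F^2:=\ell^2(\FF_n^+)$ has the orthonormal basis $\{e_\alpha\}$, and the creation operators $\bS=(S_1,\ldots,S_n)$ and $\bR=(R_1,\ldots,R_n)$ are given by $S_ie_\alpha:=e_{g_i\alpha}$ and $R_ie_\alpha:=e_{\alpha g_i}$. For a Hilbert space $\cU$, we view the elements of $F^2\otimes\cU$ as square summable families $u=(u_\alpha)$ in $\cU$, and $\cU^{(n)}$ is the direct sum of $n$ copies of $\cU$. An operator $\Phi:F^2\otimes\cU\to F^2\otimes\cY$ is \emph{multi-analytic} if $\Phi(S_i\otimes I)=(S_i\otimes I)\Phi$ for all $i$.

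A tuple $\bT=(T_1,\ldots,T_n)$ of operators with values in $\cH$ is a \emph{row contraction} if $\sum_iT_iT_i^*\leq I_\cH$. We then set $\Delta_\bT:=(I-\sum_iT_iT_i^*)^{1/2}$ and $\cD_\bT:=\overline{\Delta_\bT\cH}$. When the $T_i$ act on $\cH$, the \emph{Poisson kernel} \cite{Po-poisson} is
$$
K_\bT:\cH\to F^2\otimes\cD_\bT,\qquad (K_\bT h)_\alpha:=\Delta_\bT T_\alpha^*h.
$$
Summing $\|\Delta_\bT T_\alpha^*h\|^2=\|T_\alpha^*h\|^2-\sum_i\|T_{\alpha g_i}^*h\|^2$ over $\alpha$ gives
\begin{equation}\label{Knorm}
\|K_\bT h\|^2=\|h\|^2-\lim_{N\to\infty}\sum_{|\alpha|=N}\|T_\alpha^*h\|^2.
\end{equation}
Thus $K_\bT$ is a contraction. It is an isometry exactly when the limit vanishes for all $h$, in which case $\bT$ is called \emph{pure}. Since $T_{g_i\alpha}^*=T_\alpha^*T_i^*$, we also have
\begin{equation}\label{Kint}
K_\bT T_i^*=(S_i^*\otimes I)K_\bT,\qquad i=1,\ldots,n.
\end{equation}

Let $\Lambda:\cU\oplus\cE\to\cY\oplus\cE^{(n)}$ be a contraction between Hilbert spaces. Given an input $u\in F^2\otimes\cU$ and an initial state $\xi\in\cE$, the recursion
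\begin{equation}\label{sys}
x_{g_0}=\xi,\qquad (y_\alpha,x_{\alpha g_1},\ldots,x_{\alpha g_n})=\Lambda(u_\alpha,x_\alpha),\qquad\alpha\in\FF_n^+,
\end{equation}
determines unique families $x=(x_\alpha)$ and $y=(y_\alpha)$, which depend linearly on $(u,\xi)$. We define
$$
\Omega_\Lambda(u,\xi):=y,\qquad \Phi_\Lambda u:=\Omega_\Lambda(u,0).
$$

\begin{lemma}\label{energy}
The map $\Omega_\Lambda$ is a contraction from $(F^2\otimes\cU)\oplus\cE$ to $F^2\otimes\cY$, and $\Phi_\Lambda$ is a multi-analytic contraction.
\end{lemma}

\begin{proof}
By \eqref{sys}, $\|y_\alpha\|^2+\sum_i\|x_{\alpha g_i}\|^2\leq\|u_\alpha\|^2+\|x_\alpha\|^2$. When we sum over $|\alpha|<N$, the intermediate states cancel, and we are left with
\begin{equation}\label{en}
\sum_{|\alpha|<N}\|y_\alpha\|^2+\sum_{|\alpha|=N}\|x_\alpha\|^2\leq\sum_{|\alpha|<N}\|u_\alpha\|^2+\|\xi\|^2.
\end{equation}
Hence $\|\Omega_\Lambda\|\leq1$. Now let $\xi=0$. Move the entries of $u,x,y$ from each word $\alpha$ to $g_i\alpha$, and put zeros at the remaining words. The new families again satisfy \eqref{sys} with initial state $0$: the equation at $g_i\alpha$ is the old equation at $\alpha$, and every other equation reads $0=\Lambda 0$. Therefore $\Phi_\Lambda(S_i\otimes I)u=(S_i\otimes I)y$.
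\end{proof}

The next lemma identifies $\Phi_\Lambda$ with the transfer function used in \cite{Po-Ando}. Write
$$
\Lambda(\eta,\xi)=(a\eta+c\xi,\ b_1\eta+d_1\xi,\ \ldots,\ b_n\eta+d_n\xi),\qquad \eta\in\cU,\ \xi\in\cE.
$$
The $R_i$ are isometries with orthogonal ranges, so $\|\sum_iR_i\otimes d_i\|^2=\|\sum_id_i^*d_i\|\leq1$. For $0\leq r<1$ we may therefore define
\begin{equation}\label{transfer}
\varphi_\Lambda(r\bR):=I\otimes a+(I\otimes c)\Bigl(I-r\sum_iR_i\otimes d_i\Bigr)^{-1}\Bigl(r\sum_iR_i\otimes b_i\Bigr).
\end{equation}

\begin{lemma}\label{limit}
The strong operator limit $\varphi_\Lambda(\bR):=\lim_{r\to1}\varphi_\Lambda(r\bR)$ exists and equals $\Phi_\Lambda$.
\end{lemma}

\begin{proof}
For the contraction $\Lambda_r:=(I_\cY\oplus rI)\Lambda$ and $\xi=0$, the recursion \eqref{sys} reads
$$
x=r\sum_i(R_i\otimes b_i)u+r\sum_i(R_i\otimes d_i)x,\qquad y=(I\otimes a)u+(I\otimes c)x.
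$$
Solving for $x$ shows that $\varphi_\Lambda(r\bR)=\Phi_{\Lambda_r}$, which is a contraction by Lemma \ref{energy}. It thus suffices to prove convergence on inputs $u$ supported at a single word $\beta$. For such $u$, the families $x$ and $y$ are supported on the words $\beta\alpha$, and passing from $\Lambda$ to $\Lambda_r$ multiplies $x_{\beta\alpha}$ and $y_{\beta\alpha}$ by $r^{|\alpha|}$. Since $y$ is square summable, $\Phi_{\Lambda_r}u\to\Phi_\Lambda u$.
\end{proof}

Now let $\bT=(T_1,\ldots,T_n)$ and $\bT'=(T_1',\ldots,T_n')$ be row contractions on $\cH$ and $\cH'$. Let $\bX=(X_1,\ldots,X_m)$, with $X_j:\cH'\to\cH$, be a row contraction which \emph{intertwines} them, that is, $X_jT_i'=T_iX_j$ for all $i,j$. For $h\in\cH$,
$$
\sum_j\|\Delta_{\bT'}X_j^*h\|^2+\|\Delta_\bX h\|^2
=\|h\|^2-\sum_{i,j}\|X_j^*T_i^*h\|^2
=\|\Delta_\bT h\|^2+\sum_i\|\Delta_\bX T_i^*h\|^2.
$$
Consequently, the formula
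\begin{equation}\label{adm}
\Lambda\bigl((\Delta_{\bT'}X_j^*h)_{j=1}^m,\ \Delta_\bX h\bigr)=\bigl(\Delta_\bT h,\ (\Delta_\bX T_i^*h)_{i=1}^n\bigr),\qquad h\in\cH,
\end{equation}
defines an isometry on the space of vectors appearing on the left. Let $\cD\supseteq\cD_\bT$, $\cD'\supseteq\cD_{\bT'}$, and $\cE\supseteq\cD_\bX$ be Hilbert spaces. We call a contraction
$$
\Lambda:(\cD')^{(m)}\oplus\cE\to\cD\oplus\cE^{(n)}
$$
\emph{admissible} if it satisfies \eqref{adm}. One always exists: extend the isometry by continuity, and by zero on the orthogonal complement. We regard $K_\bT$ and $K_{\bT'}$ as maps into $F^2\otimes\cD$ and $F^2\otimes\cD'$, and we write $\varphi_\Lambda(\bR)$ as a row $[\varphi_1(\bR),\ldots,\varphi_m(\bR)]$ of operators from $F^2\otimes\cD'$ to $F^2\otimes\cD$.

The classes $\cU_\bT$ and $\cU_\bT^\cK$ of \cite{Po-Ando} consist of the unitaries $U$ for which $\Lambda=U^*$ is admissible, where $\cD=\cD_\bT$, $\cD'=\cD_{\bT'}$, and $\cE$ is $\cD_\bX$ or $\cD_\bX\oplus\cK$, respectively. In that case \eqref{transfer} is the operator $\varphi_{U^*}(r\bR)$ of that paper.

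\begin{theorem}\label{dil}
Let $\bT,\bT',\bX$ be as above, with $\bT$ pure, and let $\Lambda$ be any admissible contraction. Then $\varphi_\Lambda(\bR)$ is a multi-analytic contraction, and for all $i,j$,
$$
K_{\bT'}X_j^*=\varphi_j(\bR)^*K_\bT,\qquad
K_\bT T_i^*=(S_i^*\otimes I)K_\bT,\qquad
K_{\bT'}T_i'^*=(S_i^*\otimes I)K_{\bT'}.
$$
\end{theorem}

\begin{proof}
In view of Lemmas \ref{energy} and \ref{limit} and relation \eqref{Kint}, only the first identity needs proof. Fix $h\in\cH$ and put
$$
\Omega:=\Omega_\Lambda,\qquad u:=(K_{\bT'}X_j^*h)_{j=1}^m,\qquad v:=(u,\Delta_\bX h).
$$
The intertwining relations give $u_\alpha=(\Delta_{\bT'}X_j^*T_\alpha^*h)_{j=1}^m$. Hence \eqref{adm}, applied to the vector $T_\alpha^*h$, says that $x_\alpha=\Delta_\bX T_\alpha^*h$ and $y_\alpha=\Delta_\bT T_\alpha^*h$ solve \eqref{sys} with $\xi=\Delta_\bX h$. In other words, $\Omega v=K_\bT h$. Moreover, $\|v\|^2\leq\sum_j\|X_j^*h\|^2+\|\Delta_\bX h\|^2=\|h\|^2$. Since $\Omega^*$ is a contraction and $\bT$ is pure,
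\begin{equation}\label{key}
\begin{split}
\|v-\Omega^*\Omega v\|^2&=\|v\|^2-2\|\Omega v\|^2+\|\Omega^*\Omega v\|^2\\
&\leq\|v\|^2-\|\Omega v\|^2\leq\|h\|^2-\|K_\bT h\|^2=0.
\end{split}
\end{equation}
Thus $\Omega^*K_\bT h=v$, and the first component of this equation is $\Phi_\Lambda^*K_\bT h=u$.
\end{proof}

For $m=1$, this is the commutant lifting theorem for pure row contractions \cite{Po-iso}, with an explicit lifting.

\begin{remark}
Purity enters only in the last equality of \eqref{key}. For an arbitrary row contraction $\bT$, the same proof and \eqref{Knorm} give
$$
\sum_j\|K_{\bT'}X_j^*h-\varphi_j(\bR)^*K_\bT h\|^2\leq\lim_{N\to\infty}\sum_{|\alpha|=N}\|T_\alpha^*h\|^2.
$$
\end{remark}

We pass to varieties, following the definitions of \cite{Po-var}. Let $F_n^\infty$ be the WOT-closed algebra generated by $S_1,\ldots,S_n$ and $I$; its elements commute with every $R_i$. If $f\in F_n^\infty$ satisfies $fe_{g_0}=\sum_\alpha\lambda_\alpha e_\alpha$ and $\bT$ is pure, the functional calculus of \cite{Po-funct} is defined by the strong limit
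$$
f(\bT):=\lim_{r\to1}\sum_{k=0}^\infty\sum_{|\alpha|=k}r^k\lambda_\alpha T_\alpha.
$$
Fix a WOT-closed two-sided ideal $J\neq F_n^\infty$. The \emph{variety} $\cV_J(\cH)$ consists of the pure row contractions $\bT$ on $\cH$ such that $f(\bT)=0$ for all $f\in J$. Let $\cM_J$ be the closed linear span of $JF^2$, and let $\cN_J:=F^2\ominus\cM_J$. The space $\cM_J$ is invariant under $S_i$ and $R_i$. The compressions of these operators to $\cN_J$ are denoted by $B_i$ and $W_i$, and they form the universal models $\bB$ and $\bW$ of the variety. The constrained Poisson kernel is $K_{J,\bT}:=(P_{\cN_J}\otimes I)K_\bT$.

\begin{theorem}\label{dilJ}
Let $\bT\in\cV_J(\cH)$ and $\bT'\in\cV_J(\cH')$, let $\bX$ be a row contraction intertwining them, and let $\Lambda$ be any admissible contraction. Let $\varphi_j(\bW):\cN_J\otimes\cD'\to\cN_J\otimes\cD$ be the compression of $\varphi_j(\bR)$. Then $\varphi_\Lambda(\bW):=[\varphi_1(\bW),\ldots,\varphi_m(\bW)]$ is a contraction, $\varphi_j(\bW)(B_i\otimes I)=(B_i\otimes I)\varphi_j(\bW)$, the kernels $K_{J,\bT}$ and $K_{J,\bT'}$ are isometries, and for all $i,j$,
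\begin{gather*}
K_{J,\bT'}X_j^*=\varphi_j(\bW)^*K_{J,\bT},\\
K_{J,\bT}T_i^*=(B_i^*\otimes I)K_{J,\bT},\qquad
K_{J,\bT'}T_i'^*=(B_i^*\otimes I)K_{J,\bT'}.
\end{gather*}
\end{theorem}

\begin{proof}
Let $f\in J$ with $fe_{g_0}=\sum_\alpha\lambda_\alpha e_\alpha$, so that $fe_\beta=\sum_\alpha\lambda_\alpha e_{\alpha\beta}$. For $\eta\in\cD_\bT$ we have $K_\bT^*(e_\gamma\otimes\eta)=T_\gamma\Delta_\bT\eta$, and therefore
$$
K_\bT^*(fe_\beta\otimes\eta)=\lim_{r\to1}\sum_\alpha r^{|\alpha|}\lambda_\alpha T_\alpha T_\beta\Delta_\bT\eta=f(\bT)T_\beta\Delta_\bT\eta=0.
$$
Hence $K_\bT$ takes values in $\cN_J\otimes\cD$, that is, $K_{J,\bT}=K_\bT$. Likewise $K_{J,\bT'}=K_{\bT'}$. Since $\cM_J$ is invariant under each $R_i$, formula \eqref{transfer} and Lemma \ref{limit} show that $\varphi_j(\bR)$ maps $\cM_J\otimes\cD'$ into $\cM_J\otimes\cD$. Thus $\varphi_j(\bW)^*$ is the restriction of $\varphi_j(\bR)^*$ to $\cN_J\otimes\cD$, just as $B_i^*$ is the restriction of $S_i^*$ to $\cN_J$. All the assertions now follow from Theorem \ref{dil} by restriction.
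\end{proof}

Compressing \eqref{transfer} shows that $\varphi_\Lambda(\bW)$ is the strong limit of the same expression with $W_i$ in place of $R_i$. In particular, its matrix entries lie in the weakly closed algebra generated by $W_1,\ldots,W_n$ and $I$.

\section{And\^o type inequalities and a universal model for the bi-ball}

In this section, we apply the dilation theorem to commuting row contractions, and we then assemble the resulting dilations into a single isometric model.

The closed \emph{bi-ball} over $\cH$ is the set of pairs $(\bT,\bX)$ of row contractions on $\cH$, of lengths $n$ and $m$, such that every $T_i$ commutes with every $X_j$. For such a pair we take $\bT'=\bT$ and $\cD'=\cD$ in the definition of an admissible contraction. Let $\cQ$ be the space of finite formal sums
$$
q(\bT,\bX)=\sum\lambda_{\alpha,\beta,\sigma,\gamma}T_\alpha X_\beta X_\sigma^*T_\gamma^*,\qquad \alpha,\gamma\in\FF_n^+,\quad\beta,\sigma\in\FF_m^+,
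$$
with complex coefficients. Every polynomial in the entries of $\bT$ and $\bX$ has this form.

\begin{theorem}\label{ando}
Let $(\bT,\bX)$ belong to the closed bi-ball over $\cH$, with $\bT\in\cV_J(\cH)$, and let $\Lambda$ be any admissible contraction. Then
$$
K_{J,\bT}T_\alpha^*X_\beta^*=(B_\alpha^*\otimes I_\cD)\varphi_\beta(\bW)^*K_{J,\bT},\qquad\alpha\in\FF_n^+,\ \beta\in\FF_m^+,
$$
and every square matrix $[q_{rs}]$ over $\cQ$ satisfies
$$
\|[q_{rs}(\bT,\bX)]\|\leq\|[q_{rs}(\bB\otimes I_\cD,\varphi_\Lambda(\bW))]\|.
$$
\end{theorem}

\begin{proof}
The identity follows by repeated use of Theorem \ref{dilJ}. Since $K_{J,\bT}$ is an isometry, the identity and its adjoint give
$$
q(\bT,\bX)=K_{J,\bT}^*\,q(\bB\otimes I_\cD,\varphi_\Lambda(\bW))\,K_{J,\bT},\qquad q\in\cQ.
$$
Apply this to each entry of the matrix.
\end{proof}

Suppose that $\bX$ also lies in a variety, with universal models $\widetilde\bB$ and $\widetilde\bW$, and that $\widetilde\Lambda$ is admissible for the pair $(\bX,\bT)$. Applying the theorem to both pairs, we obtain
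\begin{equation}\label{min}
\|[p_{rs}(\bT,\bX)]\|\leq\min\Bigl\{\|[p_{rs}(\bB\otimes I,\varphi_\Lambda(\bW))]\|,\ \|[p_{rs}(\varphi_{\widetilde\Lambda}(\widetilde\bW),\widetilde\bB\otimes I)]\|\Bigr\}
\end{equation}
for every square matrix of polynomials.

If $\Lambda$ is an isometry, then \eqref{en} is an equality. In that case $\varphi_\Lambda(\bR)$ is an isometry as soon as
\begin{equation}\label{decay}
\lim_{N\to\infty}\sum_{|\alpha|=N}\|x_\alpha\|^2=0\qquad\text{whenever $\xi=0$ and $u$ is finitely supported.}
\end{equation}
For strict row contractions this can be arranged by enlarging $\cD$.

\begin{lemma}\label{strict}
Let $(\bT,\bX)$ belong to the closed bi-ball over a separable space $\cH$, and assume that $\rho:=\|\sum_iT_iT_i^*\|<1$. Put $\cD:=\cD_\bT\oplus\ell^2$ and $\cE:=\cD_\bX$. Then there is an admissible $\Lambda$ for which $\varphi_\Lambda(\bR)$ is an isometry.
\end{lemma}

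\begin{proof}
Let $\cG\subseteq\cD^{(m)}\oplus\cE$ be the closure of the domain of the isometry \eqref{adm}. Define $\Lambda$ by \eqref{adm} on $\cG$, and let it map the separable space $\cG^\perp$ isometrically into the summand $\ell^2$ of $\cD$. Then $\Lambda$ is an admissible isometry. Let $P$ be the projection of $\cD\oplus\cE^{(n)}$ onto $\cE^{(n)}$. If $w$ is the argument of $\Lambda$ in \eqref{adm}, then
$$
\|P\Lambda w\|^2\leq\rho\|h\|^2,\qquad (1-\rho)\|h\|^2\leq\|\Delta_\bT h\|^2=\|w\|^2-\|P\Lambda w\|^2.
$$
Eliminating $\|h\|$ gives $\|P\Lambda w\|^2\leq\rho\|w\|^2$. As $P\Lambda$ vanishes on $\cG^\perp$, we have $\|P\Lambda\|^2\leq\rho$. Hence $\sum_i\|x_{\alpha g_i}\|^2\leq\rho\|x_\alpha\|^2$ whenever $u_\alpha=0$, and \eqref{decay} follows.
\end{proof}

\begin{theorem}\label{universal}
There is a multi-analytic isometry $\Phi=[\varphi_1,\ldots,\varphi_m]$, with each $\varphi_j$ acting on $F^2\otimes\ell^2$, such that
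$$
\|[q_{rs}(\bT,\bX)]\|\leq\|[q_{rs}(\bS\otimes I_{\ell^2},\Phi)]\|
$$
for every pair $(\bT,\bX)$ in the closed bi-ball over any Hilbert space and every square matrix $[q_{rs}]$ over $\cQ$.
\end{theorem}

\begin{proof}
For a matrix $Q$ over $\cQ$, let $\|Q\|_*$ be the supremum of $\|Q(\bT,\bX)\|$ over all pairs. It is at most the sum of the moduli of the coefficients of $Q$. The supremum is unchanged if we use only separable spaces, since finitely many vectors lie in a separable reducing subspace. It is also unchanged if we require $\|\sum_iT_iT_i^*\|<1$, since we may replace $\bT$ by $r\bT$ and let $r\to1$. Only countably many matrices have coefficients in $\QQ+i\QQ$, so there is one sequence of such pairs with
$$
\|Q\|_*=\sup_\nu\|Q(\bT^{(\nu)},\bX^{(\nu)})\|
$$
for all of these matrices. By the coefficient bound, this equality extends to every $Q$.

Each $\bT^{(\nu)}$ is pure. Choose $\Lambda_\nu$ for the $\nu$-th pair as in Lemma \ref{strict}, and let $\varphi_j$ be the direct sum over $\nu$ of the $j$-th entries of $\varphi_{\Lambda_\nu}(\bR)$. The direct sum of the coefficient spaces is isomorphic to $\ell^2$, and $\Phi$ is a multi-analytic isometry. Theorem \ref{ando} with $J=\{0\}$ gives $\|Q\|_*\leq\|Q(\bS\otimes I,\Phi)\|$.
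\end{proof}

If we omit the scaling by $r$ and use any admissible $\Lambda_\nu$ with $\cD=\cD_{\bT^{(\nu)}}\oplus\ell^2$, the same proof gives a contractive universal model $(\bB\otimes I_{\ell^2},\Phi)$ for the pairs with $\bT$ in a fixed variety. We note that an isometric universal model for polynomials can also be deduced from Solel's dilation theorem for product systems \cite[Theorem 4.4]{So}, by tensoring the first of the two commuting row isometries with the unilateral shift.

\section{Inequalities for two commuting contractions}

In this section, we specialize to $n=m=1$. Then $F^2$ is the Hardy space $H^2$, both creation operators are the unilateral shift $S$, and $\varphi_\Lambda(S)$ is the analytic Toeplitz operator with symbol $a+zc(I-zd)^{-1}b$, where $b:=b_1$ and $d:=d_1$. The following fact is classical (compare \cite{AM} and \cite{DS}); we prove it by one more telescoping sum.

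\begin{lemma}\label{inner}
If $n=1$, $\Lambda$ is an isometry, and $\dim\cE<\infty$, then $\varphi_\Lambda(S)$ is an isometry.
\end{lemma}

\begin{proof}
Since $\Lambda^*$ is a contraction, $\|b^*\zeta\|^2\leq\|\zeta\|^2-\|d^*\zeta\|^2$ for $\zeta\in\cE$. Replacing $\zeta$ by $d^{*k}\zeta$ and summing over $k$ gives $\sum_k\|b^*d^{*k}\zeta\|^2\leq\|\zeta\|^2$. Thus $b^*d^{*k}\to0$ pointwise on the finite dimensional space $\cE$, and so $\|d^kb\|\to0$. If $\xi=0$ and $u$ is finitely supported, then $x_N=\sum_{k<N}d^{N-1-k}bu_k\to0$, which is \eqref{decay}.
\end{proof}

Let $\psi$ be a nonconstant inner function or zero, and let $J=\psi H^\infty$. Then $\cV_J(\cH)$ consists of the pure contractions annihilated by $\psi$. Both universal models coincide with the compression $B_\psi$ of $S$ to $H^2\ominus\psi H^2$.

\begin{theorem}\label{disk}
Let $T_1,T_2$ be commuting contractions with finite dimensional defect spaces. Assume that $T_1$ is pure and $\psi(T_1)=0$. Then admissible unitaries $\Lambda$ on $\cD_{T_1}\oplus\cD_{T_2}$ exist. For each of them, $\varphi_\Lambda(S)$ is an isometry on $H^2\otimes\cD_{T_1}$, and
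$$
\|[p_{rs}(T_1,T_2)]\|\leq\|[p_{rs}(B_\psi\otimes I,\varphi_\Lambda(B_\psi))]\|\leq\|[p_{rs}(S\otimes I,\varphi_\Lambda(S))]\|
$$
for every square matrix of polynomials in two variables.
\end{theorem}

\begin{proof}
An isometry between subspaces of a finite dimensional space extends to a unitary of that space. Lemma \ref{inner} shows that $\varphi_\Lambda(S)$ is an isometry, and Theorem \ref{ando} gives the first inequality. The second holds because the middle pair is the compression of the last pair to a co-invariant subspace.
\end{proof}

\begin{corollary}
Let $T_1,T_2$ be commuting contractive matrices with spectra in $\DD$. For $i=1,2$, let $\psi_i$ be the finite Blaschke product whose zeros, counted with multiplicity, are the roots of the minimal polynomial of $T_i$. If $\Lambda_1$ and $\Lambda_2$ are admissible for $(T_1,T_2)$ and $(T_2,T_1)$, respectively, then
$$
\|[p_{rs}(T_1,T_2)]\|\leq\min\Bigl\{\|[p_{rs}(B_{\psi_1}\otimes I,\varphi_{\Lambda_1}(B_{\psi_1}))]\|,\ \|[p_{rs}(\varphi_{\Lambda_2}(B_{\psi_2}),B_{\psi_2}\otimes I)]\|\Bigr\}
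$$
for every square matrix of polynomials in two variables.
\end{corollary}

\begin{proof}
Each $T_i$ is pure and $\psi_i(T_i)=0$, so \eqref{min} applies.
\end{proof}

Finally, Theorem \ref{universal} with $n=m=1$ provides one isometric analytic Toeplitz operator $\varphi(S)$ on $H^2\otimes\ell^2$ such that
$$
\|[p_{rs}(T_1,T_2)]\|\leq\|[p_{rs}(S\otimes I_{\ell^2},\varphi(S))]\|
$$
for all commuting contractions $T_1,T_2$ and all square matrices of polynomials. This is \cite[Theorem 3.14]{Po-Ando}, obtained here without approximation by finite dimensional pairs. Since commuting isometries extend to commuting unitaries \cite[Chapter I]{SzFBK}, And\^o's inequality follows from the spectral theorem.

\end{document}
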